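\documentclass[reqno]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\mb}{\partial_*}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}

\title{Morse boundaries of finitely generated 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete invariant for the Morse boundaries of finitely generated 3-manifold groups in terms of their connected components, and we locate these components in the manifold. We also determine exactly when trivialising the wide edge groups of a graph of groups preserves the Morse boundary, and answer two questions of Zbinden in the negative.
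\end{abstract}

\section{Introduction}

The Morse boundary $\mb G$ of a finitely generated group \cite{CS,Cor} is a quasi-isometry invariant space, made of the rays that behave like rays in a hyperbolic space. Its homeomorphism type is known in few cases. Charney, Cordes and Sisto \cite{CCS} computed it for graph manifolds and cusped hyperbolic 3-manifolds, and Zbinden \cite{Z2} showed that closed 3-manifolds give exactly nine spaces. In this paper we treat all finitely generated 3-manifold groups, so the manifold may be non-compact or have boundary of any genus. No finite list exists in this generality, but there is a complete invariant. Let $\mc T(G)$ be the set of homeomorphism types of the components of $\mb G$ that are non-degenerate, that is, have more than one point.

\begin{theorem}\label{thm:light}
Let $G$ and $G'$ be finitely generated 3-manifold groups whose Morse boundaries have more than two components. Then $\mb G\cong\mb G'$ if and only if $\mc T(G)=\mc T(G')$ and the two groups are both hyperbolic or both non-hyperbolic. The set $\mc T(G)$ is finite, and is obtained by cutting a compact core along spheres, discs, tori and annuli.
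\end{theorem}

In the remaining cases the boundary is empty, a pair of points, or connected. Theorem \ref{thm:detailed} is a detailed version. It shows that manifolds with empty or toroidal boundary give exactly ten spaces, and that infinitely many occur in general.

The classification in \cite{Z2} rests on a combination theorem: under a relative hyperbolicity assumption, replacing wide edge groups by trivial groups does not change the Morse boundary. We replace that assumption by a necessary and sufficient condition.

\begin{theorem}\label{thm:graph}
Let $G$ be the fundamental group of a finite graph of finitely generated groups with at least one edge. Assume that the edge groups are wide, undistorted in $G$ and of infinite index in the adjacent vertex groups, and that $\mb G\neq\emptyset$. Let $G'$ be obtained by making all edge groups trivial. The following are equivalent.
\begin{enumerate}
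\item $\mb G\cong\mb G'$.
\item $\mb G$ embeds topologically in $\mb G'$.
\item $\mb G$ is $\sigma$-compact, or the Morse boundary of some vertex group is not.
\end{enumerate}
\end{theorem}

Condition (3) holds for every Morse local-to-global group, for instance for CAT(0) groups. Zbinden asked whether (1) holds whenever the splitting is acylindrical, and whether (2) always holds \cite[Questions 1 and 2]{Z2}. Both answers are negative.

\begin{theorem}\label{thm:example}
There is a finitely generated group $A$ with a malnormal retract $E\cong F_2\times F_2$ of infinite index such that $\mb A$ is $\sigma$-compact and $\mb(A*_EA)$ is not. In particular, $A*_EA$ is an acylindrical splitting as in Theorem \ref{thm:graph}, and its Morse boundary does not embed in $\mb(A*A)$.
\end{theorem}

This also gives a negative answer to the question of Fioravanti and Karrer \cite{FK} whether $\sigma$-compactness passes from the vertex groups to $G$. Groups with non-$\sigma$-compact Morse boundary were first found in \cite{Z3}.

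Theorems \ref{thm:light} and \ref{thm:graph} both follow from a recognition result, Theorem \ref{thm:recognition}. It says that a Morse boundary made of well separated limit sets is determined by their homeomorphism types and by whether it is compact, $\sigma$-compact or neither. It is an analogue of the characterisation of dense amalgams of compacta \cite{Swi}, and it extends the totally disconnected $\sigma$-compact case \cite[Theorem 1.4]{CCS}. As in \cite{MSw,Z1,Z2}, we match two trees vertex by vertex. The new point is that the matching encodes the Morse gauges of one group in the other, so the two splittings need not be related.

To find the components for 3-manifolds we split repeatedly over subgroups without Morse rays. This principle comes from \cite{FK,KMZ} and was developed by Cordes, Karrer and Ruane \cite{CKR}, whose examples include 3-manifold groups. Our proof that the terminal pieces are connected uses the detour method of Mackay and Sisto \cite{MS}.

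\subsection*{Further Questions}
Theorem \ref{thm:light} reduces the classification to connected boundaries. We do not decide which of these are homeomorphic to each other. That problem contains the topological classification of connected limit sets of convex cocompact Kleinian groups.

\begin{question}
Do all acylindrical hyperbolic 3-manifolds having both torus and higher genus boundary components have the same Morse boundary?
\end{question}

\begin{question}
Does condition (3) of Theorem \ref{thm:graph} always hold if $G$ is finitely presented?
\end{question}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects background. In Section \ref{sec:chains} we show how to move through a Morse boundary while keeping track of gauges. Section \ref{sec:homeo} proves the recognition theorem and Section \ref{sec:cells} verifies its hypotheses. Section \ref{sec:example} proves Theorem \ref{thm:example}, and Section \ref{sec:blocks} finds the components for 3-manifold groups. Theorems \ref{thm:light} and \ref{thm:graph} are proved in Section \ref{sec:main}.

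\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} Throughout, $G$ is a finitely generated group with a fixed Cayley graph, $|g|=d(1,g)$, and $X=\mb G$ has the direct limit topology. Rays are geodesic and start at $1$ unless we say otherwise. An $L$-quasi-geodesic is a continuous $(L,L)$-quasi-geodesic. Recall that if $y$ is a point of an $L$-quasi-geodesic $q$ closest to $x$, then $[x,y]$ followed by either part of $q$ is a $3L$-quasi-geodesic.

\subsection{Morse boundary}
A quasi-geodesic is \emph{$M$-Morse} if, for all $L$, every $L$-quasi-geodesic with endpoints on it stays within $M(L)$ of it. We call $B\subset G\cup X$ \emph{uniform} if one gauge $M$ works for all geodesics from $1$ to points of $B$. A sequence in $G\cup X$ \emph{converges} to $\xi\in X$ if it is uniform and every subsequential limit of geodesics from $1$ to its terms is a ray to $\xi$. In $X$ this is the usual notion. We use the following facts freely; see \cite{Cor,CD,Liu} and \cite[Section 2]{Z2}.

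\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=\roman*)]
\item A subset of $X$ is uniform if and only if it is relatively compact. Compact subsets are metrizable, and a set is closed if its intersections with compact sets are.
\item If $A\subset G$ and $B\subset G\cup X$ are uniform, so are $A^{-1}$ and $AB$. The $L$-quasi-geodesics from $1$ to points of $B$ are uniformly Morse, their vertices form a uniform set, and those with a common endpoint are uniformly Hausdorff close.
\item Let $(z_n)$ be uniform, and let $y_n\in G$ be boundedly close to an $L$-quasi-geodesic from $1$ to $z_n$, with $|y_n|\to\infty$. Then $(y_n)$ and $(z_n)$ have the same limits. If $g_n\to\xi$, $g_n^{-1}\to\eta$ and $z\in X-\{\eta\}$, then $g_nz\to\xi$.
\item Let $X\neq\emptyset$. Then $X$ is compact if and only if $G$ is hyperbolic. If $G$ is not virtually cyclic, then $X$ is infinite and every orbit is dense.
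\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.1]{AZ}}]\label{thm:AZ}
The following are equivalent.
\begin{enumerate}
\item $X$ is $\sigma$-compact.
\item There are compact sets $K_1\subset K_2\subset\dots$ such that every compact subset of $X$ lies in some $K_n$.
\item $G$ is Morse local-to-global.
\item For every $M$ there are $\ell$ and $M'$ such that a geodesic is $M'$-Morse whenever its subsegments of length at most $\ell$ are $M$-Morse.
\end{enumerate}
\end{theorem}

We call $(K_n)$ as in (2) an \emph{exhaustion}. By \cite{RST}, CAT(0) groups, closed 3-manifold groups, and groups hyperbolic relative to Morse local-to-global groups are Morse local-to-global. In particular, $\sigma$-compactness is preserved by free products. The \emph{compactness type} of $X$ records whether it is compact, $\sigma$-compact but not compact, or not $\sigma$-compact.

Let $\gamma$ be a geodesic and $C\in\N$. A radius $r$ is \emph{$C$-bad at $s$} if $\gamma(s-r)$ and $\gamma(s+r)$ are joined by a path of length at most $Cr$ outside the open ball $B(\gamma(s),r)$. Let $\mu_C(\gamma)$ be the supremum of the $C$-bad radii. For $\xi\in X$, let $\mu_C(\xi)$ be the supremum of $\mu_C$ over all rays to $\xi$.

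\begin{lemma}\label{lem:mu}
A family of geodesics is uniformly Morse if and only if every $\mu_C$ is bounded on it. Moreover, for a ray $\gamma$ and $T\geq0$,
\begin{equation}\label{eq:dyadic}
\mu_C(\gamma)\leq\max\{\mu_C(\gamma[0,4T]),\ 2\mu_{2C+2}(\gamma[T,\infty))\}.
\end{equation}
\end{lemma}

\begin{proof}
Uniformly Morse geodesics have uniformly superlinear divergence; see \cite{ACGH} and \cite[Section 2.2]{FK}. Conversely, let $q$ be an $L$-quasi-geodesic with endpoints on $\gamma$, and let $\gamma(s)$ be the point between them furthest from $q$, at distance $r\geq1$. The proof of \cite[Theorem III.H.1.7]{BH} shows that $r$ is $C(L)$-bad at $s$, and that a bound on $r$ keeps $q$ close to $\gamma$.

For \eqref{eq:dyadic}, let $r$ be $C$-bad at $s$. If $s\leq2T$, then $s+r\leq4T$. Otherwise extend the path along $\gamma$. This shows that $r/2$ is $(2C+2)$-bad at $s$, and $s-r/2\geq T$.
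\end{proof}

\begin{lemma}[Tails]\label{lem:tail}
For every $L$ and every uniform $B\subset G\cup X$ there are $D$ and $M$ with the following property. Let $x\in G$ and $\xi\in xB$, and let $y$ be a vertex on an $L$-quasi-geodesic $q$ from $1$ to $\xi$. Assume that $|y|\geq3L^3(|x|+1)$, or that $q$ is a geodesic and $|y|\geq2|x|$. Then the part of $q$ after $y$ is $M$-Morse, and $x^{-1}y$ and $y^{-1}\xi$ lie in a uniform set depending only on $B$ and $L$. If also $|y|>2|x|+D$, then every geodesic from $1$ to $\xi$ passes within $D$ of $y$.
\end{lemma}

\begin{proof}
Let $y_0\in q$ be closest to $x$. The segment $[x,y_0]$ lies within $2|x|$ of $1$, so $y_0$ does not come after $y$. Thus $[x,y_0]$ followed by the rest of $q$ is a $3L$-quasi-geodesic from $x$ through $y$ to $\xi$, and Lemma \ref{lem:facts} applies. For the last claim, compare it with the path obtained in the same way from the given geodesic.
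\end{proof}

\subsection{Undistorted subgroups}
The \emph{limit set} $\Lambda S\subset X$ of $S\subset G$ is the set of limits of sequences in $S$.

\begin{lemma}\label{lem:coset}
Let $H\leq G$ be finitely generated and undistorted. There is $L$ such that the following hold.
\begin{enumerate}[label=\roman*)]
\item If $x$ is a point of $gH$ closest to $1$, then $[1,x]$ followed by any $H$-geodesic in $gH$ starting at $x$ is an $L$-quasi-geodesic.
\item $\Lambda H$ is closed and consists of the endpoints of the $H$-rays that are Morse in $G$. If it is empty, then uniform subsets of $H$ are finite.
\item If $\Lambda H\neq\emptyset$, there are $z^\pm\in\Lambda H$ and a map $h\mapsto\omega(h)\in\{hz^+,hz^-\}$ on $H$ such that $h$ lies on an $L$-quasi-geodesic from $1$ to $\omega(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) is the closest point fact recalled above. Part ii) follows by applying Arzel\`a--Ascoli to $H$-geodesics. For iii), a limit of translates of a Morse $H$-ray is a Morse $H$-line $\lambda$ through $1$, with ends $z^\pm$. Go from $1$ to a closest point of $h\lambda$, and continue along $h\lambda$ through $h$. (These are the corresponding rays of \cite{Z1,Z2}.)
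\end{proof}

A group is \emph{wide} if no asymptotic cone of it has a cut point. Undistorted wide subgroups have empty limit set.

\begin{theorem}[{\cite[Corollary 2.16, Theorem C]{FK}}]\label{thm:FK}
Let $G$ split as a finite graph of groups with finitely generated undistorted edge groups. Then the vertex groups are finitely generated and undistorted. If the edge groups are wide, then inclusion induces a homeomorphism $\mb G_v\to\Lambda G_v$ for every vertex group $G_v$.
\end{theorem}

\section{Pieces and chains}\label{sec:chains}

\begin{definition}
A \emph{piece system} for $G$ is a finite, possibly empty, family of finitely generated undistorted subgroups $H_i$ with $\Lambda H_i\neq\emptyset$, such that the cosets $gH_i$ have pairwise disjoint limit sets. These limit sets and the remaining points of $X$ are the \emph{atoms}, and we require that there are infinitely many atoms. If the family is non-empty, the \emph{pieces} are the sets $g\Lambda H_i$. Otherwise we fix $z_0\in X$, and the pieces are the sets $\{gz_0\}$.
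\end{definition}

There are countably many pieces. Each is closed and, by Lemma \ref{lem:facts} iv), has infinitely many translates. For each homeomorphism type of pieces fix a pointed model space, and let $Z$ be the disjoint union of the models. We give every piece $P$ a \emph{mark} $x_P\in G$ and a homeomorphism $\phi_P$ from its model onto $P$.
\begin{itemize}
\item If $P=g\Lambda H_i$, then $x_P$ is a point of $gH_i$ closest to $1$, and $\phi_P=x_P\iota_i$ for a fixed homeomorphism $\iota_i$ from the model onto $\Lambda H_i$.
\item If $P=\{gz_0\}$, then $x_P$ is a vertex on a ray to $gz_0$ with $|x_P|\geq2|g|$. Different pieces get different marks.
\end{itemize}
The \emph{basepoint} $b_P$ is the image of the basepoint of the model. Lemmas \ref{lem:facts}, \ref{lem:tail} and \ref{lem:coset} give the following, for a constant $L$ which we now fix.
\begin{enumerate}[label=(P\arabic*)]
\item The map $P\mapsto x_P$ is finite-to-one. Every $\xi\in P$ is the endpoint of an $L$-quasi-geodesic from $1$ through $x_P$.
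\item The points $x_P^{-1}\phi_P(z)$, with $z$ in a compact subset of $Z$, form a uniform set. A family of points $\phi_P(z)$ is uniform if and only if the marks $x_P$ form a uniform set and the points $z$ stay in a compact set.
\end{enumerate}
In particular, the basepoints of the pieces that meet a uniform set form a uniform set.

\subsection{Approximation by pieces}
The next lemma adapts an argument from \cite[Section 4]{CCS}.

\begin{lemma}\label{lem:approx}
Let $\gamma$ be a ray to $\zeta\in X$ and let $R$ be a piece. There are $u\in G$ with $|u|\leq2$ and integers $t_n\to\infty$ such that the pieces $P_n=\gamma(t_n)uR$ are pairwise distinct, and $\gamma(t_n)ub_R$, $x_{P_n}$ and $b_{P_n}$ converge to $\zeta$. Hence every uniform subset of $X$ lies in the closure of a uniform set of basepoints.
\end{lemma}

\begin{proof}
Choose $a_n=\gamma(t_n)$ such that $a_n^{-1}\to\eta^-$ and $a_n^{-1}\zeta\to\eta^+$. The elements of length at most $2$ give at least three translates of $R$, so one of them, $uR$, misses $\eta^\pm$. Then $a_nub_R\to\zeta$, and $\zeta\notin P_n$ for large $n$. Since pieces are closed, no piece occurs infinitely often, and we pass to a subsequence of distinct pieces. Now (P1), (P2) and Lemma \ref{lem:facts} iii) give the remaining limits. If $\zeta$ ranges over a uniform set, then so do the points $a_nub_R$, and hence the $b_{P_n}$.
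\end{proof}

\begin{lemma}\label{lem:fan}
If $X$ is not $\sigma$-compact, there are pieces $R_{k,n}$ with the following property. For $I\subset\N^2$, the set $\{b_{R_{k,n}}\mid(k,n)\in I\}$ is uniform if and only if, for each $k$, only finitely many $n$ satisfy $(k,n)\in I$.
\end{lemma}

\begin{proof}
For $\beta\in\N^\N$ and $k\in\N$, let $B(\beta,k)$ be the set of basepoints $b$ with $\mu_C(b)\leq\beta(C)$ for all $C\leq k$. There are only countably many such sets. Suppose that for each $\beta$ some $B(\beta,k)$ is uniform. By Lemmas \ref{lem:mu} and \ref{lem:approx}, the closures of the uniform ones cover $X$, a contradiction.

So there is $\beta$ for which no $B(\beta,k)$ is uniform. Choose $C_k$ and pieces $R_{k,n}$ with $b_{R_{k,n}}\in B(\beta,k)$ and $\mu_{C_k}(b_{R_{k,n}})\geq n$. The claim follows from Lemma \ref{lem:mu}.
\end{proof}

\begin{corollary}\label{cor:embed}
If $G$ has a piece system and $X$ is not $\sigma$-compact, then $X$ does not embed in any $\sigma$-compact Morse boundary.
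\end{corollary}

\begin{proof}
Suppose that it does, and let $(K_k)$ be an exhaustion of the target. Fix a ray $\gamma$ to some $\zeta\in X$ and consider the uniform set $S=\{\gamma(t)u\mid t\in\N,\ |u|\leq2\}$. There is $k$ with $Sb_{R_{k,n}}\subset K_k$ for all $n$. Otherwise, one point outside $K_k$ for each $k$ would form a uniform set, which must lie in some $K_j$.

For each $n$, the point $\zeta$ is in the closure of $Sb_{R_{k,n}}$. As $K_k$ is metrizable, there are $g_n\in S$ with $g_nb_{R_{k,n}}\to\zeta$. This sequence is uniform, hence so is $(b_{R_{k,n}})_n$. This contradicts Lemma \ref{lem:fan}.
\end{proof}

\begin{lemma}[Coding]\label{lem:code}
Let $G$ and $G'$ have piece systems, and let $X$ and $X'=\mb G'$ have the same compactness type. One can assign to $\xi\in X$ and $N\in\N$ a finite list $c(\xi,N)$ of pieces of $X'$ as follows. For $I\subset\N$, a family $(\xi_N)_{N\in I}$ is uniform if and only if the basepoints of all pieces in the lists $c(\xi_N,N)$ form a uniform set.
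\end{lemma}

\begin{proof}
In the compact case use the empty list. In the $\sigma$-compact case take exhaustions $(K_n)$ and $(K_n')$. If $n$ is least with $\xi\in K_n$, use one fixed piece whose basepoint is outside $K_n'$. In the last case use the pieces $R_{k,\lceil\mu_k(\xi)\rceil}$ of $X'$ for $k\leq N$. By Lemma \ref{lem:fan}, their basepoints form a uniform set exactly when, for each $k$, the numbers $\mu_k(\xi_N)$ with $N\geq k$ are bounded. Now apply Lemma \ref{lem:mu}.
\end{proof}

\subsection{Chains}
Let $P$ and $R$ be pieces and $\zeta\in P$. A \emph{move from $(P,\zeta)$ with load $R$} produces a piece $P^+=\gamma(t)uR$. Here $\gamma$ is a ray to $\zeta$, $t\geq2|x_P|$, $|u|\leq2$, and we require:
\begin{enumerate}[label=(M\arabic*)]
\item $|x_{P^+}|\geq3L^3(|x_P|+1)$;
\item every ray that ends at $b_{P^+}$, or passes within $|x_P|$ of $x_{P^+}$, agrees on $[0,8|x_P|]$ with some ray to $\zeta$.
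\end{enumerate}
Since the Cayley graph is locally finite, all but finitely many pieces in Lemma \ref{lem:approx} arise from moves.

A \emph{chain} is a sequence $(P_m,\zeta_m)$, $0\leq m\leq r$, where $\zeta_m\in P_m$ and $P_{m+1}$ arises by a move from $(P_m,\zeta_m)$ with some load $R_{m+1}$. The points $\phi_{P_m}^{-1}(\zeta_m)$ are its \emph{positions}. The next lemma says that gauges do not deteriorate along a chain, however long it is. For a related concatenation result, see \cite{AZ}.

\begin{lemma}\label{lem:chain}
For every uniform $B\subset X$ and compact $Z_0\subset Z$ there is a uniform set $B'$ such that every chain satisfies the following.
\begin{enumerate}[label=\roman*)]
\item If $\zeta_0$ and all $b_{R_m}$ lie in $B$, and all positions lie in $Z_0$, then all $\zeta_m$ lie in $B'$.
\item If $\zeta_m=b_{P_m}$ for all $m\geq1$ and $\zeta_r\in B$, then $b_{R_m}\in B'$ for all $m\geq2$.
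\end{enumerate}
\end{lemma}

\begin{proof}
Call a point \emph{controlled} if it lies in a uniform set depending only on $B$ and $Z_0$. Write $x=x_{P_m}$, $y=x_{P_{m+1}}$ and $P_{m+1}=\gamma(t)uR_{m+1}$.

i) By (P2), $x^{-1}\zeta_m$ and $y^{-1}\zeta_{m+1}$ are controlled. By Lemma \ref{lem:tail}, so is $x^{-1}\gamma(t)$. Hence $x^{-1}\xi$ is controlled, where $\xi=\gamma(t)ub_{R_{m+1}}\in P_{m+1}$. By (P1), (M1) and Lemma \ref{lem:tail}, $x^{-1}y$ is controlled, and therefore so is $x^{-1}\zeta_{m+1}$.

Let $D$ and $M$ be given by Lemma \ref{lem:tail} for a uniform set containing all these points $x^{-1}\zeta_{m+1}$. If $|x|\leq D$, then $\zeta_{m+1}$ is controlled. Otherwise every ray to $\zeta_{m+1}$ passes within $D<|x|$ of $y$. By (M2) it agrees on $[0,8|x|]$ with a ray to $\zeta_m$, and it is $M$-Morse after time $2|x|$. In both cases, using \eqref{eq:dyadic} in the second, we get
\[
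\mu_C(\zeta_{m+1})\leq\max\{\mu_C(\zeta_m),\beta(C)\}\quad\text{for all }C,
\]
where $\beta$ depends only on $B$ and $Z_0$. Induction and Lemma \ref{lem:mu} prove i).

ii) Let $m\geq1$. By repeated use of (M2), a ray to $\zeta_r$ agrees on $[0,8|x|]$ with a ray to $\zeta_m$. Its point $w$ at time $2|x|$ is controlled, and so is $x^{-1}w$ by (P2) and Lemma \ref{lem:tail}. Hence $x$ and $\zeta_m$ are controlled. So $R_{m+1}$ contains the controlled point $(\gamma(t)u)^{-1}\zeta_{m+1}$, and its basepoint is controlled by (P2).
\end{proof}

\begin{lemma}\label{lem:position}
One can assign to each piece $P$, point $\xi\in X$ and $j\in\N$ a point $p(P,\xi,j)$ in the model of $P$ such that:
\begin{enumerate}[label=\roman*)]
\item if $b_P$ and $\xi$ range over uniform sets, then $p(P,\xi,j)$ stays in a compact set;
\item if $\xi_n\to\phi_P(z)$ and $j_n\to\infty$, then $p(P,\xi_n,j_n)\to z$.
\end{enumerate}
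\end{lemma}

\begin{proof}
We may assume $P=x_P\Lambda H_i$. Take a ray $\gamma$ to $x_P^{-1}\xi$ and a point $h\in H_i$ closest to $\gamma(j)$, and put $p=\iota_i^{-1}(\omega(h))$. By Lemma \ref{lem:coset}, $h$ lies on an $L$-quasi-geodesic between $\gamma(j)$ and $1$. This gives i).

In ii), there is $D$ such that, for each $t$, we have $d(\gamma_n(t),H_i)\leq D$ for large $n$. Then $d(\gamma_n(j_n),h_n)\leq j_n-t+D$, so $|h_n|\geq t-D$. Thus $|h_n|\to\infty$, and $h_n$ and $\omega(h_n)$ converge to $\iota_i(z)$ by Lemma \ref{lem:facts} iii).
\end{proof}

\section{Recognising the Morse boundary}\label{sec:homeo}

A family of subsets of $X$ is \emph{null} if the following holds: whenever $\xi_n,\eta_n\in V_n$ for distinct members $V_n$, and both sequences converge, their limits agree.

\begin{definition}
A \emph{cell structure} for a piece system has two parts. The first is a Boolean algebra $\mc A$ of clopen unions of atoms, countably many of which separate all atoms. The second is a family of \emph{cells} $(V,P)$, where $V\in\mc A$ and the \emph{centre} $P\subset V$ is a piece. We require:
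\begin{enumerate}[label=(C\arabic*)]
\item Every piece is the centre of a cell. If $(V,P)$ is a cell and $P\subset W\subset V$ with $W\in\mc A$, then $(W,P)$ is a cell.
\item The centres of the cells that meet a given uniform set have a uniform set of basepoints.
\item If $A\in\mc A$ and $P$ is empty or a piece in $A$, then $A-P$ is the disjoint union of a null family of cells.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:recognition}
Let $G$ and $G'$ have piece systems that admit cell structures. If their pieces have the same set of homeomorphism types, and $X=\mb G$ and $X'=\mb G'$ have the same compactness type, then $X\cong X'$.
\end{theorem}

\begin{proof}
Use the same models for both groups. Enumerate the pieces of $X$ and a separating family $A_0,A_1,\ldots\in\mc A$, and do the same for $X'$. A \emph{node} is a finite sequence in $\N\times\{+,-\}$. Nodes form a rooted tree, and we give them distinct serial numbers. To each node $t$ we attach cells $(V_t,P_t)$ and $(V_t',P_t')$ whose centres have the same model. For the root take $V_t=X$ and $V_t'=X'$. We may declare these to be cells, since one more centre does not affect (C2).

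\textbf{Construction.} Let $t$ have depth $d$. Write $V_t-P_t$ as the disjoint union of a null family of cells $(W_j,Q_j)$. We arrange that each $W_j$ lies in $A_d$ or in its complement, and that the $d$-th piece is one of the $Q_j$ if it lies in $V_t-P_t$. To do so, first remove a small cell around that piece using (C1), and then apply (C3) on both sides of $A_d$. The family is countable, and it is infinite by Lemma \ref{lem:approx}, so we index it by $\N$. Decompose $V_t'-P_t'$ into cells $(W_j',Q_j')$ in the same way.

For each $j$ in turn, put $p_j=p(P_t,b_{Q_j},j)$ and build a chain in $X'$ starting at $(P_t',\phi_{P_t'}(p_j))$. All its later points are basepoints. Its loads are, in order:
\begin{itemize}
\item a fixed piece;
\item the list $c(b_{Q_j},N)$, where $N$ is the serial number of the child $t(j,+)$;
\item a fixed piece with the same model as $Q_j$.
\end{itemize}
By Lemma \ref{lem:approx}, each move can be chosen from infinitely many pieces that converge to the previous point. We can therefore arrange the following. The first move lands in a cell $W_{l(j)}'$, where $l$ is strictly increasing. The later moves stay in this cell, and the last piece $\hat Q_j$ differs from its centre. Finally,
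\begin{equation}\label{eq:close}
\text{every ray to $b_{\hat Q_j}$ agrees on $[0,j]$ with a ray to $\phi_{P_t'}(p_j)$.}
\end{equation}
Choose a cell $(\hat W_j,\hat Q_j)$ inside $W'_{l(j)}-Q'_{l(j)}$, and call it a \emph{hole}. With the roles of the groups exchanged, construct holes $(\hat W_j',\hat Q_j')$ in $X$. Each $W_j$ and $W_j'$ contains at most one hole. Let $W_j^\circ$ and $W_j'^\circ$ be the cells that remain after removing it.

The child $t(j,+)$ gets the cells $(W_j^\circ,Q_j)$ and $(\hat W_j,\hat Q_j)$. The child $t(j,-)$ gets $(\hat W_j',\hat Q_j')$ and $(W_j'^\circ,Q_j')$. The cells of the children form null partitions of $V_t-P_t$ and of $V_t'-P_t'$.

\textbf{Claim.} For any set $I$ of nodes, $\{b_{P_t}\}_{t\in I}$ is uniform if and only if $\{b_{P_t'}\}_{t\in I}$ is.

Assume that the first set is uniform. By (C2), we may add all ancestors to $I$. If $t\in I$ ends in $-$, then $P_t$ is the last piece of a chain whose loads, after the first, include the code of $b_{P_t'}$. By Lemmas \ref{lem:chain} ii) and \ref{lem:code}, the points $b_{P_t'}$ of these nodes form a uniform set.

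If $t\in I$ ends in $+$, let $s$ be its nearest ancestor that ends in $-$ or is the root. The chains built between $s$ and $t$ combine into one chain from $P_s'$ to $(P_t',b_{P_t'})$: replace the last point of each by the first point of the next. Consider these chains for all such $t$. Their loads have uniform basepoints by Lemma \ref{lem:code}. Their positions stay in a compact set by Lemma \ref{lem:position} i). Their first points are uniform by the previous paragraph and (P2). So Lemma \ref{lem:chain} i) applies. The converse is symmetric. $\blacksquare$

\textbf{The bijection.} Every piece of $X$ equals $P_t$ for exactly one $t$. On it define $h=\phi_{P_t'}\phi_{P_t}^{-1}$. Any other point $\xi$ lies in $\bigcap_dV_{t_d}$ for a unique infinite branch $(t_d)$. It is the only point of this intersection, because the $A_d$ separate atoms and the intersection contains no piece. By (C2) and the Claim, the sequence $(b_{P'_{t_d}})$ is uniform. So it has a limit point, which is the unique point of $\bigcap_dV'_{t_d}$. Call this point $h(\xi)$. By symmetry, $h$ is a bijection, and $h(V_t)=V_t'$.

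If $K\subset X$ is uniform, apply (C2) and the Claim to the nodes with $V_t\cap K\neq\emptyset$. Together with (P2), this shows that $h(K)$ is uniform.

\textbf{Continuity.} By Lemma \ref{lem:facts} i), it now suffices to show that $\xi_n\to\xi$ and $h(\xi_n)\to\eta$ imply $\eta=h(\xi)$. As cells are clopen, $\xi\in V_t$ if and only if $\eta\in V_t'$. This settles the case where $\xi$ is in no piece.

Otherwise $\xi=\phi_{P_t}(z)$ and $\eta=\phi_{P_t'}(z')$ for some $t$, and we need $z=z'$. This is clear if infinitely many $\xi_n$ lie in $P_t$. If not, we may assume that $\xi_n\in V_{s_n}$ for distinct children $s_n$ of $t$, and by symmetry that $s_n=t(j_n,+)$. By (C2) and nullity, $b_{Q_{j_n}}\to\xi$ and $b_{\hat Q_{j_n}}\to\eta$. Lemma \ref{lem:position} ii) gives $p_{j_n}\to z$, and then \eqref{eq:close} gives $\eta=\phi_{P_t'}(z)$. The same argument applies to $h^{-1}$.
\end{proof}

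\section{Cell structures}\label{sec:cells}

\subsection{Graphs of groups}
Let $H\leq G$ be finitely generated and undistorted. Suppose that $H$ splits as a finite graph of groups whose edge groups are finitely generated, undistorted and have empty limit set in $X$. Let $T$ be the Bass--Serre tree. Fix orbit representatives, including a vertex $o$.

For a vertex or edge $s$, let $Y_s$ be the coset of elements that send the representative of its orbit to $s$. For an oriented edge $e$, let $T_e$ be the half-tree into which it points, let $H^e=\{h\in H\mid ho\in T_e\}$, and let $x_e\in Y_e$ be closest to $1$. The map $e\mapsto x_e$ is finite-to-one. By cocompactness there is $r$ such that:
\begin{itemize}
\item every path in the Cayley graph of $H$ that enters or leaves $H^e$ meets $\mc N_r(Y_e)$;
\item $Y_e\subset\mc N_r(Y_v)$ for both endpoints $v$ of $e$;
\item $Y_v\subset H^e\cup\mc N_r(Y_e)$ for all $v\in T_e$.
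\end{itemize}
Let $U_e\subset\Lambda H$ be the set of points whose $H$-rays eventually stay in $H^e$. The next lemma is essentially \cite[Theorem A]{FK}; see also \cite{CKR}.

\begin{lemma}\label{lem:tree}
The sets $U_e$ are clopen in $\Lambda H$, and each $\xi\in\Lambda H$ orients the edges of $T$ towards a unique vertex or end. The points that give a vertex $v$ form $\Lambda Y_v$, and each end is given by at most one point. If $e$ points away from $o$ and $K\subset X$ is compact, then rays to $U_e\cap K$ pass within $D(K)$ of $x_e$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coset} ii), uniform subsets of a bounded neighbourhood of $Y_e$ are finite. So uniformly Morse $H$-rays stay far from $Y_e$ after a common time. Hence $U_e$ is well defined, and $e$ and its reverse give a clopen partition. The resulting orientations are compatible, so they point to a vertex or an end.

Points of $\Lambda Y_v$ give $v$, by the third property of $r$. A ray to a point outside $\Lambda Y_v$ eventually avoids $\mc N_{2r}(Y_v)$. It then stays in $H^e$ for one edge $e$ leaving $v$, so it does not give $v$.

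If $e$ points away from $o$, an $H$-ray to a point of $U_e$ meets $\mc N_r(Y_e)$. By Lemma \ref{lem:coset} i), it passes close to $x_e$. This is the last claim. Together with Lemma \ref{lem:facts} iii), it shows that two points giving the same end coincide.
\end{proof}

\begin{proposition}\label{prop:treecells}
Let $H=G$. If there are infinitely many atoms, then the vertex groups with non-empty limit set form a piece system that admits a cell structure.
\end{proposition}

\begin{proof}
Let $\mc A$ be generated by the sets $U_e$. By Lemma \ref{lem:tree}, it separates atoms. Fix a uniform set $B$. For $P\subset V\in\mc A$, call $(V,P)$ a cell if $P=\Lambda Y_o$, or if there is an edge $e$ pointing away from $o$ with $V\subset U_e$ and $P\cap x_eB\neq\emptyset$. Lemma \ref{lem:tree} and (P2) give (C2). For large enough $B$, the following hold for edges $e$ pointing away from $o$.
\begin{itemize}
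\item Every non-empty $U_e$ is a cell. Indeed, there are only finitely many sets $x_e^{-1}U_e$, and each non-empty one contains a piece by Lemma \ref{lem:approx}.
\item If $e$ ends at $v$ and $\Lambda Y_v\neq\emptyset$, then $(U_e,\Lambda Y_v)$ is a cell, because $x_e\in\mc N_r(Y_v)$.
\item If $\{gz_0\}$ is a piece, then $(U_e,\{gz_0\})$ is a cell for $e$ far along the way to its end. Indeed, $x_e$ lies on a quasi-geodesic from $1$ to a point near a far-out point of a ray to $gz_0$. By Lemma \ref{lem:tail}, $g^{-1}x_e$ then lies in a fixed uniform set, and so does $x_e^{-1}gz_0$.
\end{itemize}
This gives (C1).

For (C3), take a finite subtree containing $o$ and the edges used to define $A$. If $P\neq\emptyset$, add the geodesic from $o$ to the vertex or end given by $P$. Call the result $S$. For $v\in S$, let $V_v\in\mc A$ be the union of $\Lambda Y_v$ and the sets $U_e$ for the edges $e\not\subset S$ leaving $v$. Each $V_v$ lies in $A$ or misses it.

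If $V_v\subset A$ and $\Lambda Y_v$ is a piece other than $P$, use the cell $(V_v,\Lambda Y_v)$. For the other $V_v\subset A$, use the non-empty sets $U_e$ that occur in $V_v$. This partitions $A-P$. The first case occurs only finitely often, since $S$ is infinite only when all $\Lambda Y_v$ are empty. So the family is null by Lemmas \ref{lem:tree} and \ref{lem:facts} iii).
\end{proof}

\subsection{$\sigma$-compact boundaries}

\begin{proposition}\label{prop:sigmacells}
If $X$ is $\sigma$-compact, then a piece system whose atoms are the components of $X$ admits a cell structure.
\end{proposition}

\begin{proof}
Let $(K_n)$ be an exhaustion and let $\mc A$ consist of all clopen sets. By (P1), the atoms form a null family. So the quotient $\bar K_n$ of $K_n$ by the atoms is compact and metrizable. A connected subset of $\bar K_n$ corresponds to a connected union of atoms, hence to a single atom. Thus $\bar K_n$ is totally disconnected. Therefore every clopen subset of $\bar K_n$ is the trace of one of $\bar K_{n+1}$ and, by induction, of a clopen subset of $X$. It follows that countably many clopen sets separate the atoms.

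For $V\neq\emptyset$, let $\ell(V)$ be the least $n$ with $V\cap K_n\neq\emptyset$. By Lemma \ref{lem:approx} and (P2), there is an increasing function $f$ with two properties: every open set that meets $K_n$ contains a basepoint in $K_{f(n)}$, and $b_P\in K_{f(\ell(P))}$ for every piece $P$. For $P\subset V\in\mc A$, call $(V,P)$ a cell if $b_P\in K_{f(\ell(V))}$. Then (C2) holds, and every non-empty clopen set is a cell. Each piece $P$ has a clopen neighbourhood that misses $K_{\ell(P)-1}$, which gives (C1).

For (C3), we may assume $P\neq\emptyset$. Write $P=\bigcap B_j$ with clopen sets $A=B_1\supset B_2\supset\cdots$, and fix a metric on each $K_n$. Let $\delta_{j,n}$ be the supremum of $\operatorname{diam}(Q\cap K_n)$ over the atoms $Q\subset B_j-B_{j+1}$. By nullity, $\delta_{j,n}\to0$ as $j\to\infty$. By compactness of $K_j$, the set $B_j-B_{j+1}$ has a finite clopen partition whose members meet $K_n$ in sets of diameter at most $\delta_{j,n}+1/j$ for all $n\leq j$. Together these partitions form a null family.
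\end{proof}

\section{An acylindrical amalgam}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. Let $E=F(x,y)\times F(x,y)$ with its four standard generators. For $n\geq1$, put $f_n=x^{10^n}y^{10^n}$ and $e_n=(f_n,f_n)$. For signs $\delta,\eps$ and $a,a'\in E$,
\begin{equation}\label{eq:generic}
ae_m^{\delta}a'=e_n^{\eps}\ \text{ and }\ |a|,|a'|\leq10^{n-1}\quad\Longrightarrow\quad m=n,\ \ \delta=\eps,\ \ a=a'=1.
\end{equation}
Indeed, in each coordinate, lengths give $m=n$ and exponent sums give $\delta=\eps$. In the Cayley tree, $[1,f_n]$ and its translate then share the unique vertex at which the letter changes, so the translation is trivial. Define
\[
J=E*\langle t\rangle,\qquad k_n=t^ne_nt^n,\qquad K=\langle k_n\mid n\geq1\rangle,\qquad A=\langle J,s\mid[s,k_n]=1,\ n\geq1\rangle.
\]
Killing $s$ retracts $A$ onto $J$, and killing $s$ and $t$ retracts it onto $E$.

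A reduced word $\kappa$ in the $k_n^{\pm1}$ has one $E$-syllable $e_n^{\pm1}$ for each letter. If $\nu(\kappa)$ is the largest index in it, then $|\kappa|\geq10^{\nu(\kappa)}$ and its $t$-syllables have length at most $2\nu(\kappa)$. In particular, no non-trivial element of $K$ is conjugate in $J$ into $E$. So non-trivial elements of $E$ fix only one vertex of the tree of the HNN extension $A$. Since $E$ is malnormal in $J$, it is malnormal in $A$. Hence the double $G=A*_E\bar A$ acts acylindrically on its Bass--Serre tree. The edge group is wide, has infinite index in $A$, and is undistorted because it is a retract.

\subsection{The vertex group}
Logarithms are to base $10$.

\begin{lemma}\label{lem:malnormal}
Let $g\in J-K$ and $\kappa,\kappa'\in K$. If $g$ and $g'=\kappa^{-1}g\kappa'$ have length at most $r$, then $\nu(\kappa),\nu(\kappa')\leq1+\log r$ and $|\kappa|\leq100r^2$.
\end{lemma}

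\begin{proof}
For a coset $Y$ of $E$ in $J$, the projection $\pi_Y$ is $1$-Lipschitz. The $E$-syllables of $w_1^{-1}w_2$ are the non-trivial elements $\pi_Y(w_1)^{-1}\pi_Y(w_2)$. Consider a syllable $e_n^\eps$ of $\kappa$, lying in $Y$ and starting at $w=\pi_Y(1)$. Then $\pi_Y(g)=wa$ and $\pi_Y(g\kappa')=\pi_Y(\kappa g')=we_n^\eps a'$ with $|a|,|a'|\leq r$.

Suppose that $|a|,|a'|\leq10^{n-1}$. Then $a^{-1}e_n^\eps a'$ is a syllable of $\kappa'$, and \eqref{eq:generic} gives $a=a'=1$. So $w$ lies in both $Kt^{\eps n}$ and $gKt^{\eps n}$, which contradicts $g\notin K$.

Hence $10^{n-1}<r$, and $(a,a')\neq(1,1)$. The latter can hold for at most $|g|+|g'|$ cosets $Y$. So $\kappa$ has at most $2r$ letters, each of length at most $50r$. The bound for $\kappa'$ is symmetric.
\end{proof}

For $N\geq1$, let $K_N=\langle k_1,\dots,k_N\rangle$ and let $B_N$ be the ball of radius $N$ in $A$. Let $\mc F(N,N')$ be the family of geodesics in $A$ such that:
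\begin{itemize}
\item subsegments labelled by elements of $E$ have length at most $N$;
\item subsegments labelled by elements of $B_N(K_N\times\langle s\rangle)B_N$ have length at most $N'$.
\end{itemize}
The subgroups $E$ and $K_N\times\langle s\rangle$ are wide. The latter is undistorted, as one sees in the quotient $J\times\langle s\rangle$. By Lemma \ref{lem:coset} ii), every Morse ray lies in some $\mc F(N,N')$. So the next lemma shows that $\mb A$ is $\sigma$-compact.

\begin{lemma}\label{lem:family}
Each family $\mc F(N,N')$ is uniformly Morse.
\end{lemma}

\begin{proof}
The constants $c_i$ depend only on $N$ and $N'$. Let $\sigma$ be a segment in the family, and call its maximal subsegments without $s$-edges \emph{factors}. Consider a factor labelled by $g\notin K$, translated to a path $[1,g]$. Let $q$ be a path in $A$ from $\kappa$ to $g\kappa'$, where $\kappa,\kappa'\in K$. We claim that for every $\eps>0$ there is $R=R(\eps,N,N')$ with
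\begin{equation}\label{eq:factor}
|g|\leq c_1\bigl(\eps|q|+R\,n(q)\bigr),
\end{equation}
where $n(q)$ counts the visits of $q$ to vertices within $R$ of $[1,g]$.

For $w,w'\in J$, let $\tau(w,w')$ be the number of $t$-edges of $[1,g]$ that separate $w$ from $w'$ in $J$. This is a pseudometric. For $\lambda\in K$ we have
\begin{equation}\label{eq:overlap}
\tau(w,w\lambda)\leq N'+4\nu(\lambda).
\end{equation}
Indeed, the edges counted span a common part of the two normal forms. Its $E$-syllables are of the form $e_n^{\pm1}$ with $n\leq N$. After removing a power of $t$ from each end, its label lies in $B_NK_NB_N$.

Put $r=\max\{|g|,|q|\}$. We have $|g|\leq(N+1)(\tau(1,g)+1)$. Apply \eqref{eq:overlap} to $\tau(1,\kappa)$ and $\tau(g,g\kappa')$, and use Lemma \ref{lem:malnormal}. This gives
\[
|g|\leq c_2\bigl(1+\log r+\tau(\kappa,g\kappa')\bigr).
\]
Since $\tau(\kappa,g\kappa')\leq|q|$ and $|q|\geq1$, it follows that $r\leq c_3|q|$. If $|q|$ is large in terms of $\eps$, then $1+\log r\leq\eps|q|$. Otherwise $r$ is bounded, and so is $|\kappa|$ by Lemma \ref{lem:malnormal}. In that case $1+\log r\leq Rn(q)$ for large $R$.

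To bound $\tau(\kappa,g\kappa')$, cut $q$ at its vertices in $J$. Each part $q'$, from $w$ to $w'$, is an edge of $J$ or satisfies $w^{-1}w'\in K$. So $\tau(w,w')\leq N'+1+4\log|q'|$ by \eqref{eq:overlap}. Moreover, $\tau(w,w')=0$ unless $w$ is within $|q'|$ of $[1,g]$. For large $R$, each part therefore contributes at most $\eps|q'|$, or contributes at most $R$ and starts within $R$ of $[1,g]$. This proves \eqref{eq:factor}.

By Britton's lemma, $\sigma$ projects to a geodesic in the tree of the HNN extension. So any path $p$ between its endpoints contains disjoint subpaths $q$ as above, one for each factor not in $K$. The stretches between these factors are labelled by elements of $K_N\times\langle s\rangle$, so they have length at most $N'$. Summing gives
\[
|\sigma|\leq c_4\bigl(\eps|p|+R\,n(p)+1\bigr),
\]
where $n(p)$ counts visits within $R$ of $\sigma$.

Now fix $C$, take $\eps=1/(2c_4(C+1))$, and let $\rho>2R$ be a $C$-bad radius for a geodesic in the family. Let $\sigma$ be the middle half of the bad interval, rounded to vertices. Extend the bad path along the geodesic to the endpoints of $\sigma$. Then $|\sigma|\geq\rho-2$, $|p|\leq(C+1)\rho+2$ and $n(p)\leq2R+2$. This bounds $\rho$, and Lemma \ref{lem:mu} applies.
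\end{proof}

\subsection{The double}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The line labelled by powers of $t$ is a geodesic in $\mc F(1,2)$, as the retraction to $J$ shows. So it is Morse in $A$, and also in $G$ by Theorem \ref{thm:FK}. The same holds for its copy $\bar t$. Put $g_n=t^{-n}st^n$, and let $\beta_n$ be the line in $G$ with periodic label $g_n\bar g_n$.

We check that $\beta_n$ is a geodesic. Let $\kappa\in K$, and delete the leading $E$-syllable of $t^{-n}\kappa$ if there is one. What remains is $t^{\pm n}$, or begins with $t^je_m^{\pm1}$ where $|j|\geq|n-m|$. Hence $|at^{-n}\kappa|\geq n$ for all $a\in E$. For $a,a'\in E$, a path from $1$ to $ag_na'$ crosses an $s$-edge at some $at^{-n}\kappa$. So it has length at least $|at^{-n}\kappa|+1+|\kappa^{-1}t^na'|\geq2n+1$. A path between two period points of $\beta_n$ meets the intermediate cosets of $E$ in order, and $G$ retracts onto $A$ and onto $\bar A$. So $\beta_n$ is a geodesic.

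The label of a subsegment of $\beta_n$ of length at most $n$ is a product of three elements of the uniform set $\langle t\rangle\cup\langle\bar t\rangle\cup\{s,\bar s\}$. So these subsegments are $M$-Morse for a gauge independent of $n$.

On the other hand, the relation $[s,k_n]=1$ says that $g_ne_n=e_ng_n^*$, where $g_n^*=t^nst^{-n}$. So the line with label $g_n^*\bar g_n^*$ through $e_n$ passes through all points $(g_n\bar g_n)^je_n$, and has the same period as $\beta_n$. The retraction to $E$ sends the two lines to $1$ and $e_n$, so they are at distance at least $\rho=|e_n|$. Leave $\beta_n$ at period points at distance between $2\rho$ and $3\rho$ on either side of $1$, and follow the second line in between. This shows that $\mu_{12}(\beta_n)\geq|e_n|$.

Thus condition (4) of Theorem \ref{thm:AZ} fails, and $\mb G$ is not $\sigma$-compact. Since $\mb A$ is $\sigma$-compact, so is $\mb(A*A)$. Corollary \ref{cor:embed}, applied to the empty piece system, rules out an embedding.
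\end{proof}

\section{Blocks of 3-manifolds}\label{sec:blocks}

Let $M$ be a compact connected orientable 3-manifold with no spheres in its boundary, and let $G=\pi_1(M)$. For hyperbolization, characteristic submanifolds and Kleinian groups we refer to \cite{CM,Jaco}.

\subsection{Cutting the manifold}
Take the prime decomposition of $M$, compress the boundary, and take the torus decomposition. By geometrization, each resulting manifold is Seifert fibred, is a closed Sol manifold, or is hyperbolic. In the last case we denote it by $N_0$, and $\Gamma=\pi_1(N_0)$ is a non-elementary geometrically finite Kleinian group whose cusps correspond to the boundary tori. A curve in $N_0$ is \emph{cuspidal} if it represents a parabolic element of $\Gamma$.

Starting with $N=N_0$, apply the first of the following operations that is possible. Then continue with each component that has non-abelian fundamental group.
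\begin{enumerate}[label=(\alph*)]
\item Cut along an essential disc.
\item Cut along an essential annulus with cuspidal core.
\item Delete a component of the characteristic submanifold that is an $I$-bundle over a surface $F$ with $\chi(F)<0$ and contains a cuspidal curve not peripheral in $F$.
\end{enumerate}
The process stops. Indeed, (a) and (c) decrease the non-negative integer $-\chi$ on every component, and (b) does not increase it. An infinite sequence of operations (b) is excluded by the bound on the length of hierarchies along incompressible, boundary-incompressible surfaces other than discs \cite[Theorem IV.7]{Jaco}. The manifolds at which the process stops are the \emph{blocks} of $M$.

\begin{proposition}\label{prop:blocks}
The space $X=\mb G$ is $\sigma$-compact. The groups $H_1,\dots,H_k$ of the blocks are undistorted, their cosets have pairwise disjoint limit sets, and these limit sets are the non-degenerate components of $X$.
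\end{proposition}

Say that $H\leq G$ \emph{reduces} to finitely many undistorted subgroups if their cosets in $H$ have pairwise disjoint limit sets, and every non-degenerate connected subset of $\Lambda H$ lies in one of these. Reductions can be composed, and subgroups with at most two limit points can be dropped. A splitting as in Lemma \ref{lem:tree} is a reduction to its vertex groups.

Consider an irreducible manifold with incompressible boundary arising from $M$. If it has a hyperbolic part, its group is hyperbolic relative to tori and graph manifolds with boundary \cite{Dah}. Graph manifolds with boundary are non-positively curved \cite{Leeb}. Closed non-geometric graph manifolds are bi-Lipschitz modelled on non-positively curved ones, with the same torus decomposition \cite{KL}. So the tori of the decomposition are undistorted. By \cite{RST} and Theorem \ref{thm:AZ}, $X$ is $\sigma$-compact.

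Seifert and Sol groups have at most two Morse directions. Hence $G$ reduces to the groups $\Gamma$, and $\Lambda\Gamma\cong\mb\Gamma$ by Theorem \ref{thm:FK}. Operations (a) and (b) are reductions by Lemma \ref{lem:tree}, since a cuspidal curve lies in an undistorted $\Z^2$. It remains to prove Lemmas \ref{lem:bundle} and \ref{lem:connected} below.

\subsection{Limit sets}
Let $N$ be a manifold with incompressible boundary that occurs in the process, and let $H=\pi_1(N)$. Then $N$ is irreducible and atoroidal. So we can also realise $H$ as a geometrically finite Kleinian group $H_0$ that uniformises $N$ and whose cusps correspond to the tori of $\partial N$. Let $\LL\subset S^2$ be its limit set, which is connected, and let $\Omega=S^2-\LL$.

The group $H$ is undistorted in $\Gamma$ by Theorem \ref{thm:FK}, hence relatively quasiconvex \cite{Hru}. So it has finitely many conjugacy classes of maximal cuspidal subgroups. Choose equivariantly disjoint horoballs for those of rank two, and take the axes in $H_0$ of the cyclic ones. Let $\mc O$ be the resulting family of subsets of $\HH^3$, and let $\Pi\subset\LL$ be the set of their ideal points. Fix $o\in\HH^3$. For an ideal point $p$ of $O\in\mc O$, put $r_p=e^{-d(o,O)}$, and define
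\[
\LL_\eps=\{\xi\in\LL\mid d(\xi,p)\geq\eps r_p\text{ for all }p\in\Pi\}.
\]
The members of $\mc O$ have uniformly bounded coarse intersections. So there is $c$ with
\begin{equation}\label{eq:sep}
d(p,p')\geq\min\{r_p,r_{p'}\}/c\quad\text{for all }p\neq p';
\end{equation}
see \cite[Section 3]{MS}.

We have $\Lambda H=\varinjlim_{\eps\to0}\LL_\eps$, by the following standard argument (compare \cite[Section 6]{CCS}). Geodesics of $\Gamma$ are uniformly Morse exactly when they have uniformly bounded coarse intersections with peripheral cosets. This follows from Lemma \ref{lem:coset} ii) and \cite[Theorem 1.12]{DS}. For $H$-rays, relative quasiconvexity turns this into the same condition for cosets of the maximal cuspidal subgroups of $H$. Such rays are uniform quasi-geodesics in $\HH^3$ \cite[Section 2]{MS}. Conversely, rays from $o$ to $\LL$ with bounded horoball excursions stay near the orbit $H_0o$. So uniform subsets of $\Lambda H$ correspond to sets of rays from $o$ to $\LL$ that meet the $1$-neighbourhoods of the members of $\mc O$ in uniformly bounded sets. These are the subsets of the sets $\LL_\eps$, and the correspondence preserves convergence.

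\begin{lemma}\label{lem:bundle}
Operation (c) is a reduction.
\end{lemma}

\begin{proof}
Let $z$ be the cuspidal curve. Since (b) does not apply, no essential annulus meets a boundary torus. So $\pi_1(F)$ contains no parabolic element of $H_0$. Let $T$ be the bipartite tree dual to the frontier annuli of the bundle. Call a vertex black if it is a lift of the bundle, and white otherwise.

We use the standard description of $\LL$ by this splitting \cite{Bow,Dah}. The components of $T-v$ at a black vertex $v$, which we call branches, have pairwise disjoint limit sets in $\LL$. Collapsing each of them to a point defines a continuous map $\LL\to S^1$, injective elsewhere. Its target is the circle at infinity of a finite area hyperbolic structure on the interior of $F$.

The fixed points of the conjugates of $z$ are dense in this circle. Their preimages lie in $\Pi$, so they miss $\Lambda H$. Hence a non-degenerate connected set $S\subset\Lambda H$ maps to a single point, and so lies in the limit set of one branch at $v$.

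The branches selected at the various black vertices pairwise intersect. So they share a white vertex $w$ or an end. An end determines a single point of $\LL$. Thus $S$ lies in the limit set of the geometrically finite group $H_w$, and hence in $\Lambda H_w$. Distinct white vertices lie in different branches at some black vertex, so their limit sets are disjoint.
\end{proof}

\begin{lemma}\label{lem:connected}
If $N$ is a block, then $\Lambda H$ is connected and non-degenerate.
\end{lemma}

\begin{proof}
The set $\Lambda H$ contains the fixed points of the non-cuspidal elements of $H$, so it is non-degenerate.

No essential singular annulus in $N$ has cuspidal core. Indeed, such an annulus would deform into a component of the characteristic submanifold. If that component is a solid or thickened torus, or if the core is peripheral in an $I$-bundle, then a frontier annulus has cuspidal core and (b) applies. Otherwise (c) applies.

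So the stabilisers of the components of $\Omega$ contain no parabolic elements. They are quasi-Fuchsian, the components are Jordan domains with diameters tending to zero, and no parabolic point lies on the boundary of a component. If the closure of a component contains an endpoint of an axis in $\mc O$, then the component is invariant under a power of the corresponding element. For each axis there is at most one such component, since two would give an essential singular annulus.

\textbf{Claim.} For large $c$, all $p\in\Pi$ and all $\rho\leq r_p/c$, the set $\{\xi\in\LL\mid d(\xi,p)=\rho\}$ lies in a continuum
\[
C(p,\rho)\subset\{\xi\in\LL\mid\rho/c\leq d(\xi,p)\leq c\rho\}.
\]

Let $p$ be an ideal point of $O\in\mc O$. Remove from $S^2$ the ideal points of $O$, and the exceptional component of $\Omega$ if there is one. What remains is a connected surface $\mathsf D$. For a continuum $Q\subset\mathsf D$, let $Q^*$ be the union of $Q\cap\LL$ and the boundaries of the components of $\Omega$ that meet $Q$. This is a compact subset of $\LL\cap\mathsf D$. It is connected, since a separation of $Q^*$ would induce one of $Q$.

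If $O$ is an axis, move its endpoints to $0$ and $\infty$. The intersection of $\LL$ with a round annulus about $0$ lies in a continuum $Q\subset\mathsf D$, hence in $Q^*$. Translating by the stabiliser of $O$ covers all scales. If $O$ is a horoball, move $p$ to $\infty$. The components of $\Omega$ are permuted by a lattice of translations, so they have bounded Euclidean diameter. We can then take for $Q$ any large round annulus. In both cases we obtain the Claim for $p$, and even for annuli of any fixed ratio in place of circles.

There are finitely many orbits in $\mc O$, and each stabiliser acts cocompactly on the corresponding axis or horosphere. So some element of $H_0$ takes $O$ to an orbit representative, and takes the point of $O$ closest to $o$ into a fixed bounded set. On $B(p,r_p/c)$ this element scales distances by $1/r_p$, up to a bounded factor. So $c$ can be chosen independently of $p$. $\blacksquare$

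Let $\xi,\eta\in\LL_\eps$. Put $\lambda=1/(8c^2)$, $\delta=\min\{\eps,\lambda\}$ and $\rho_n=\delta\lambda^{n+1}$. Say that $p$ has generation $n$ if $\lambda^{n+1}<r_p\leq\lambda^n$. By \eqref{eq:sep}, each generation is finite and its closed balls of radius $c\rho_n$ are disjoint.

Let $Q_0=\LL$. Obtain $Q_{n+1}$ from $Q_n$ as follows: for each $p$ of generation $n$ whose open ball $B(p,\rho_n)$ meets $Q_n$, remove this ball and add $C(p,\rho_n)$. Then $Q_{n+1}$ is a continuum containing $\xi$ and $\eta$. It lies within $2c\rho_n$ of $Q_n$, and it is at distance at least $\rho_n/c$ from the points of generation $n$. Since $\sum_{m>n}2c\rho_m\leq\rho_n/(2c)$, any Hausdorff limit of the $Q_n$ is a continuum in $\LL_{\delta\lambda/(2c)}$ containing $\xi$ and $\eta$.
\end{proof}

This completes the proof of Proposition \ref{prop:blocks}.

\section{Proof of the main results}\label{sec:main}

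\begin{proof}[Proof of Theorem \ref{thm:graph}]
The group $G'$ is the free product of the vertex groups and a free group. Neither $G$ nor $G'$ is virtually cyclic, both have non-empty Morse boundary, and the vertex groups have infinite index in both. So both splittings have infinitely many atoms, and Proposition \ref{prop:treecells} gives cell structures. By Theorem \ref{thm:FK}, the boundaries of the vertex groups embed as closed subsets of both boundaries, and the pieces have the same homeomorphism types.

If $G$ or $G'$ is hyperbolic, then the vertex groups are hyperbolic and the wide edge groups are finite, so both groups are hyperbolic. Thus $\mb G$ is compact if and only if $\mb G'$ is. Moreover, $\mb G'$ is $\sigma$-compact if and only if the boundaries of all vertex groups are, and this is the case if $\mb G$ is $\sigma$-compact.

So (3) implies that the compactness types agree, and Theorem \ref{thm:recognition} gives (1). Clearly (1) implies (2). If (3) fails, then $\mb G'$ is $\sigma$-compact and $\mb G$ is not, so (2) fails by Corollary \ref{cor:embed}.
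\end{proof}

By Scott's core theorem \cite{Sco}, a finitely generated 3-manifold group has a subgroup of index at most two that is the group of a compact orientable manifold. Spheres in the boundary can be capped off. So Theorem \ref{thm:light} follows from the next result.

\begin{theorem}\label{thm:detailed}
Let $M$ be a compact connected orientable 3-manifold with no spheres in its boundary. Let $G=\pi_1(M)$, and let $H_1,\dots,H_k$ be the groups of its blocks. Then $\mc T(G)$ is the set of homeomorphism types of $\Lambda H_1,\dots,\Lambda H_k$, and one of the following holds.
\begin{enumerate}
\item $\mb G$ is empty or consists of two points.
\item $\mb G=\Lambda H_1$ is connected.
\item $\mb G$ has infinitely many components. Among such groups, the homeomorphism type of $\mb G$ determines, and is determined by, the set $\mc T(G)$ and whether $G$ is hyperbolic.
\end{enumerate}
Infinitely many homeomorphism types occur. If $\partial M$ is empty or a union of tori, then exactly ten occur. With $\mc S$ denoting the $\omega$-Sierpi\'nski curve, they are:
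\begin{itemize}
\item the empty set, two points, $S^2$ and $\mc S$;
\item two compact spaces as in (3), with $\mc T(G)=\emptyset$ or $\{S^2\}$;
\item four non-compact spaces as in (3), one for each subset $\mc T(G)\subset\{S^2,\mc S\}$.
\end{itemize}
\end{theorem}

\begin{proof}
The first claim is Proposition \ref{prop:blocks}. If some $H_i$ has finite index, we are in case (2). If $k=0$ and $\mb G$ is finite, we are in case (1), by Lemma \ref{lem:facts} iv).

Otherwise the $H_i$ form a piece system whose atoms are the components. It admits a cell structure by Proposition \ref{prop:sigmacells}. The boundary is $\sigma$-compact, and it is compact exactly when $G$ is hyperbolic. So Theorem \ref{thm:recognition} shows that the data in (3) determine $\mb G$. Conversely, these data are topological invariants of $\mb G$.

For $n\geq3$, glue $n$ one-holed tori along their boundary and thicken the result to a 3-manifold. Its group is hyperbolic and one-ended. The largest number of complementary components of a pair of points in its boundary is $n$ \cite{Bow}. This gives infinitely many types.

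If $\partial M$ is empty or toroidal, then the blocks are the closed and the finite volume hyperbolic parts of $M$. Their Morse boundaries are $S^2$ and $\mc S$, the latter by \cite[Theorem 1.5]{CCS}. Since $\mc S$ is not compact, only the ten listed possibilities remain, and they are distinct. They are realised by connected sums of copies of $T^3$, $S^1\times S^2$, a closed hyperbolic manifold and a cusped one.
\end{proof}

\end{document}
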